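\documentclass[journal,onecolumn]{IEEEtran}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\tr}{tr}
\def\eqdef{\triangleq}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\begin{document}
\title{Repetition Codes Do Not Achieve the Noise Threshold of Qudit BB84}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle
\begin{abstract}
The highest error rate known to be tolerable in $d$-dimensional BB84 with two-way classical post-processing is that of
the repetition code, $\frac12-\Theta(d^{-1/2})$. We show that the repetition code is suboptimal for every $d\ge3$, and
that the true threshold is $\frac12-\Theta(d^{-1})$. Against the attack that is worst for the repetition code we find the
threshold exactly in every dimension ($29.3\%$ instead of $27.4\%$ for $d=3$), closing a gap left open by Mishra and
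Senthilkumar (2026).
\end{abstract}

Let $\rho$ be a state on $\CC^d\otimes\CC^d$ with purification $\sum_{x,y\in\ZZ_d}|xy\rangle\otimes e_{xy}$. Alice and Bob
measure in the computational basis. They obtain $(X,Y)=(x,y)$ with probability $p(x,y)=\|e_{xy}\|^2$, and Eve is left with
the vector $e_{xy}$. We denote by $K(\rho)$ the supremum of the rates at which they can extract a secret key from
i.i.d.\ copies of this source, using classical processing and unlimited two-way public discussion.

In the $d$-dimensional BB84 protocol~\cite{cbkg} the parties measure in the computational or in the Fourier basis, and
they do not know $\rho$. We say that $\rho$ has error rate $D$ if, in each of the two bases, $Y-X$ takes every non-zero
value with probability $D/(d-1)$. Call $D$ \emph{tolerable} if a single protocol extracts key at a positive rate from the
sifted data of every such $\rho$ (that is, against collective attacks). The noise threshold $D_d^*$ is the infimum of the
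error rates that are not tolerable. We parametrize error rates by the decreasing function
\begin{equation}\label{eq:param}
D(r)\eqdef\frac{d-1}{2d-1+r}\,,\qquad r\ge0\,,
\end{equation}
and let $r_0$ and $r_1$ be the positive roots of $r_0^2-r_0=d$ and $r_1^2-r_1=\frac{d}{d-1}$.

Maurer's repetition code~\cite{maurer} gives $D_d^*\ge D(r_0)$, see~\cite{chau} for $d=2$ and~\cite{nra,ba} for general
$d$. The worst attack on this code~\cite{ba} is the Bell-diagonal state $\sigma_r$ of error rate $D(r)$ in which shift and
phase errors never occur together; it is written out below. For qubits the repetition code was recently proved to be
optimal, $D_2^*=\frac15$~\cite{sbe,ms,shi}, and it is also optimal for depolarized qudits of any dimension~\cite{ms}.
For $\sigma_r$ with $d\ge3$, however, Mishra and Senthilkumar~\cite{ms} found that their converse reaches only
$D(r_1)>D(r_0)$. They asked whether this gap calls for a new converse or for a better protocol. We give a protocol that
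meets their converse.

\begin{theorem}\label{thm:main}
For all $d\ge2$ and $r\ge0$ we have $K(\sigma_r)>0$ if and only if $D(r)<D(r_1)$, i.e., $r^2-r>\frac{d}{d-1}$.
\end{theorem}

All of our protocols reduce the data to bits by local filters and only then repeat. The following criterion tells when
this works. For a classical Eve it is due to Gohari, G\"unl\"u and Kramer~\cite{ggk}, whose swapping argument we use.
For symmetric binary data and a quantum Eve it is the Chernoff condition of~\cite{slt}.

\begin{lemma}\label{lem:filter}
Given functions $a_\pm,b_\pm\ge0$, put $\rho_{uv}\eqdef\sum_{x,y}a_u(x)b_v(y)\,e_{xy}e_{xy}^*$ and
$P_{uv}\eqdef\tr\rho_{uv}$ for $u,v\in\{+,-\}$. Then $K(\rho)>0$ whenever
\begin{equation}\label{eq:crit}
\tr\sqrt{\rho_{++}}\sqrt{\rho_{--}}>\sqrt{P_{+-}P_{-+}}\,.
\end{equation}
\end{lemma}
\begin{proof}
Rescale so that $a_++a_-\le1$ and $b_++b_-\le1$. Alice replaces a letter $x$ by the sign $u$ with probability $a_u(x)$,
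and otherwise by a blank. She accepts a block of length $2n$ if it reads $(U,-U,\ldots,U,-U)$ for a sign $U$. Bob does the
same with $b_\pm$ and obtains $V$. They announce only which blocks they accept, and keep those accepted by both. In such
a block the unnormalized state of Eve's system $E$ on the event $(U,V)=(u,v)$ is
$(\rho_{uv}\otimes\rho_{-u,-v})^{\otimes n}$. Put
$$\alpha\eqdef\frac{(\tr\sqrt{\rho_{++}}\sqrt{\rho_{--}})^2}{P_{++}P_{--}}\,,\qquad
\beta\eqdef\frac{P_{+-}P_{-+}}{P_{++}P_{--}}\,,$$
so that $\beta<\alpha\le1$. We have $\Pr[U\ne V]\le\beta^n$, and hence $H(U|V)=O(n\beta^n)$.

Given $U=V$, the sign $U$ is uniform and Eve has to distinguish $(\pi_+\otimes\pi_-)^{\otimes n}$ from
$(\pi_-\otimes\pi_+)^{\otimes n}$, where $\pi_u=\rho_{uu}/P_{uu}$. The function
$s\mapsto\tr(\pi_+^s\pi_-^{1-s})\tr(\pi_-^s\pi_+^{1-s})$ is convex and symmetric about $\frac12$, so its minimum is
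$\alpha$. By the quantum Chernoff lower bound~\cite{ns}, every guess of $U$ from $E$ errs with probability at least
$(1-\beta^n)\alpha^ne^{-o(n)}$. The entropy $H(U|E)$ is at least minus the logarithm of the guessing
probability~\cite{krs}, so $H(U|E)\ge\alpha^ne^{-o(n)}$. Thus $H(U|E)-H(U|V)>0$ for large $n$, and this difference is an
achievable key rate per kept block~\cite{dw}.
\end{proof}

\smallskip
Only positivity of $K$ matters to us, so from now on states are not normalized. With $\omega=e^{2\pi i/d}$, a
Bell-diagonal state is given by a matrix $\lambda$ of non-negative weights via
$$e_{x,x+k}=\sum_{l\in\ZZ_d}\sqrt{\lambda_{kl}}\,\omega^{lx}|k,l\rangle\,.$$
Vectors with different $k$ lie in orthogonal subspaces, which we call sectors. The row and column sums of $\lambda$ are the
error distributions in the two bases. At error rate $D(r)$ we scale $\lambda$ so that row $0$ and column $0$ sum to $d+r$,
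and all the others to $1$. Then
$$p(x,y)=1+m\,1\{x=y\}\,,\qquad\lambda_{00}=r+1+t\,,\qquad\sum_{l\ne0}\lambda_{0l}=d-1-t\,,$$
where $m\eqdef d+r-1$, $t_k\eqdef\sum_{l\ne0}\lambda_{kl}$ and $t\eqdef\sum_{k\ne0}t_k$. The state $\sigma_r$ is the only
one with $t=0$. Its non-zero weights are $\lambda_{00}=r+1$ and $\lambda_{k0}=\lambda_{0k}=1$ for $k\ne0$.

For these states we take $b_\pm=a_\pm$ with $\sum_xa_+(x)=\sum_xa_-(x)$. Then $P_{+-}=P_{-+}$ and
$P_{++}+P_{--}-2P_{+-}=m\|a_+-a_-\|^2$, so that~\eqref{eq:crit} reads, in Hilbert--Schmidt norm,
\begin{equation}\label{eq:hell}
\big\|\sqrt{\rho_{++}}-\sqrt{\rho_{--}}\big\|^2<m\,\|a_+-a_-\|^2\,.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We start with an expansion. If $N\succeq0$ and the projection $z$ of a vector $e$ onto $\ker N$ is non-zero, then as
$\tau\downarrow0$
\begin{equation}\label{eq:sqrt}
\sqrt{N+\tau^2ee^*}=\sqrt N+\tau\,\frac{zz^*}{\|z\|}+o(\tau)\,.
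\end{equation}
Indeed, write the left side as $\sqrt N+\tau T_\tau$. Operator monotonicity of the square root gives
$0\preceq T_\tau\preceq\|e\|I$, and squaring gives $\sqrt NT_\tau+T_\tau\sqrt N+\tau T_\tau^2=\tau ee^*$. Any limit point
$T$ of $T_\tau$ satisfies $\sqrt NT+T\sqrt N=0$, so it is supported on $\ker N$. The compression of $T_\tau^2$ to
$\ker N$ equals $zz^*$ for every $\tau$. Hence $T^2=zz^*$, which proves~\eqref{eq:sqrt}.

For $\sigma_r$ the vectors $e_{xx}$ have Gram matrix $G=dI+r\mathbf{1}\mathbf{1}^T$. The squared distance from any one of
them to the span of the others is
$$q\eqdef\frac1{(G^{-1})_{00}}=\frac{d^2(1+r)}{d+(d-1)r}\,,$$
and $q<m$ is equivalent to $(d-1)(r^2-r)>d$. We will show that $K(\sigma_r)>0$ exactly when $q<m$.

Suppose $q<m$. We choose filters that differ on two letters only, and give those two letters a small weight:
$$a_+=(\tau,0,1,\ldots,1)\,,\qquad a_-=(0,\tau,1,\ldots,1)\,.$$
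In a sector $k\ne0$ we have $e_{x,x+k}=|k,0\rangle$ for all $x$, so there $\rho_{uu}$ is determined by the number
$\sum_xa_u(x)a_u(x+k)$. This number does not depend on $u$, because $a_-(x)=a_+(1-x)$. Consequently, only sector $0$
contributes to the left side of~\eqref{eq:hell}. In that sector $\rho_{++}$ and $\rho_{--}$ are
$N+\tau^2e_{00}e_{00}^*$ and $N+\tau^2e_{11}e_{11}^*$, where $N=\sum_{x\ne0,1}e_{xx}e_{xx}^*$. Let $z_0,z_1$ be the
projections of $e_{00},e_{11}$ onto $\ker N$. They have equal norms by the symmetry of $G$, and~\eqref{eq:sqrt} yields
$$\big\|\sqrt{\rho_{++}}-\sqrt{\rho_{--}}\big\|^2
=2\tau^2\left(\|z_0\|^2-\frac{|\langle z_0,z_1\rangle|^2}{\|z_1\|^2}\right)+o(\tau^2)=2q\tau^2+o(\tau^2)\,.$$
The right side of~\eqref{eq:hell} is $2m\tau^2$, so~\eqref{eq:hell} holds for small $\tau$.

The other direction is the converse of~\cite{ms}, and we repeat its short verification. It rests on the following result
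of~\cite{sbe}, in the form given in~\cite[Lemma 1]{ms}. Suppose that $p(x,y)=\sum_jp_j(x,y)$, a finite sum in which each
$p_j$ is a product of a non-negative function of $x$ and a non-negative function of $y$. Suppose also that there are
Hermitian operators $F_j$ with
\begin{equation}\label{eq:conv}
\langle e_{xy},F_je_{xy}\rangle=p_j(x,y)\,,\qquad\Big\|\sum_jf_jF_je_{xy}\Big\|^2\le\sum_j|f_j|^2p_j(x,y)
\end{equation}
for all $x,y$ and all complex $f_j$. Then $K(\rho)=0$.

Let $q\ge m$. Take $p_\perp\equiv1$ and $p_j(x,y)=m\,1\{x=y=j\}$ for $j\in\ZZ_d$. Let $\zeta_j$ be the component of
$e_{jj}$ orthogonal to all other $e_{xy}$, so that $\|\zeta_j\|^2=q$, and set $F_j=mq^{-2}\zeta_j\zeta_j^*$ and
$F_\perp=I-\sum_{j\in\ZZ_d}F_j$. The first condition in~\eqref{eq:conv} is immediate. The second is an equality for
$x\ne y$, while for $x=y$ its right side exceeds its left side by $m(1-m/q)|f_x-f_\perp|^2\ge0$.
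\end{proof}

\smallskip
The $d-2$ heavy letters say nothing about the sign, and their role is to deprive Eve of the components of $e_{00}$ and
$e_{11}$ in their span. This costs nothing against $\sigma_r$, where an error shows Eve only $Y-X$. She may respond with
an attack having $t>0$, but then other filters succeed, and the threshold of the protocol itself goes up.

\begin{theorem}\label{thm:bb84}
For every $d\ge3$ we have $D_d^*>D(r_0)$. Moreover, $D_3^*\ge0.28$, and for all $d\ge2$
\begin{equation}\label{eq:bounds}
\frac{d-1}{2d+2}\le D_d^*\le D(r_1)\,.
\end{equation}
In particular, $\frac1{2d}\le\frac12-D_d^*\le\frac1{d+1}$, whereas $\frac12-D(r_0)\sim\frac1{4\sqrt d}$.
\end{theorem}
\begin{proof}
The state $\sigma_{r_1}$ produces the same source in both bases, so the upper bound is the converse part of
Theorem~\ref{thm:main}. The last sentence follows from~\eqref{eq:bounds} and $r_1>1$.

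For the lower bounds, call $\lambda$ \emph{good} if~\eqref{eq:crit} holds for some filters. This is an open condition. We
claim that $D(r)$ is tolerable if every $\lambda$ with this error rate is good. The parties add a public uniform element of
$\ZZ_d$ to both outcomes of each round. The result is the source obtained from the average of
$(W\otimes\bar W)\rho(W\otimes\bar W)^*$ over the Weyl operators $W$, with Eve holding an extension of this average. The
average is Bell-diagonal with the same error rate, and any extension can be produced from a purification. It is therefore
enough to handle all Bell-diagonal states at once. Each good $\lambda$ has filters and a block length for which
$H(U|E)-H(U|V)$ is bounded away from zero near $\lambda$. The law of $(U,V)$ depends only on $r$. Hence one-way error
correction and two-universal hashing at a fixed positive rate give a key that is correct for every state of error rate
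$D(r)$, and secret for those near $\lambda$~\cite{renner}. By compactness, finitely many such neighborhoods cover all
$\lambda$. The parties run the corresponding protocols on disjoint parts of the data, cut the keys to a common length and
add them modulo $2$. At least one summand is secret and is independent of the other parts, which proves the claim.

The repetition code corresponds to $a_+=b_+=1_{\{0\}}$ and $a_-=b_-=1_{\{y\}}$, for which~\eqref{eq:crit} says
$|\langle e_{00},e_{yy}\rangle|^2>d+r$. The average of $\langle e_{00},e_{yy}\rangle=\sum_l\lambda_{0l}\omega^{ly}$ over
$y\ne0$ equals $R\eqdef r+\frac{dt}{d-1}$. So $\lambda$ is good unless
\begin{equation}\label{eq:rep}
R^2\le d+r\,.
\end{equation}
This covers all $\lambda$ with $r>r_0$, and all $\lambda$ with $r=r_0$ and $t>0$. For $d\ge3$ we have $r_0>r_1$, so the
remaining state $\sigma_{r_0}$ is good by the proof of Theorem~\ref{thm:main}. By openness and compactness, all $\lambda$
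with $r$ close enough to $r_0$ are good as well. Thus $D_d^*>D(r_0)$.

Next, since $D(3)=\frac{d-1}{2d+2}$, we have to show that $\lambda$ is good when $r\ge3$ and~\eqref{eq:rep} holds. Take
$a_\pm=1\pm\theta f$, with $f$ real, $\sum_xf(x)=0$ and $\theta\to0$. Then
$\rho_{\pm\pm}=\Lambda\pm\theta\Delta_f+O(\theta^2)$, where
$$\Lambda=d\sum_{k,l}\lambda_{kl}|k,l\rangle\langle k,l|\,,\qquad\Delta_f=\sum_{x,y}(f(x)+f(y))\,e_{xy}e_{xy}^*\,.$$
All these operators are supported on the range of $\Lambda$, where the square root is smooth near $\Lambda$. The left side
of~\eqref{eq:hell} is therefore $4\theta^2Q(f)+o(\theta^2)$, with
$$Q(f)\eqdef\sum_{i,i'}\frac{|(\Delta_f)_{ii'}|^2}{(\sqrt{\Lambda_{ii}}+\sqrt{\Lambda_{i'i'}})^2}$$
and $i,i'$ ranging over the pairs $(k,l)$ with $\lambda_{kl}>0$. It suffices to find $f$ with $Q(f)<m\|f\|^2$. Complex $f$
are allowed, because $Q(f)=Q(\mathrm{Re}f)+Q(\mathrm{Im}f)$. For $f(x)=\omega^{jx}$, $j\ne0$, we have $\|f\|^2=d$, and the
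only non-zero entries of $\Delta_f$ are $d(1+\omega^{jk})\sqrt{\lambda_{kl}\lambda_{k,l+j}}$ in positions
$((k,l),(k,l+j))$. So we need a $j\ne0$ with
$$S_j\eqdef\sum_k|1+\omega^{jk}|^2\sum_lh(\lambda_{kl},\lambda_{k,l+j})<m\,,\qquad
h(a,b)\eqdef\frac{ab}{(\sqrt a+\sqrt b)^2}=\min_{0\le\xi\le1}\big(\xi^3a+(1-\xi)^3b\big)\,.$$
Using $h(a,b)\le(a+b)/8$ for the terms that do not involve $\lambda_{k0}$, we get for any $\xi\in[0,1]$
$$\sum_lh(\lambda_{kl},\lambda_{k,l+j})\le\frac{t_k}4+2\xi^3\lambda_{k0}
+\Big((1-\xi)^3-\frac18\Big)(\lambda_{kj}+\lambda_{k,-j})\,.$$
We take $\xi=\frac13$ for $k=0$ and $\xi=0$ for $k\ne0$, and average over $j\ne0$. The weight $|1+\omega^{jk}|^2$ equals
$4$ for $k=0$. For $k\ne0$ it is at most $4$ and has average $2-\frac2{d-1}$. The average $\bar S$ of the $S_j$ thus
satisfies
$$\bar S\le(d-1-t)+\frac8{27}(r+1+t)+\frac{37}{27}\Big(1-\frac t{d-1}\Big)+\frac t2+\frac{13t}{2(d-1)}\,,$$
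or equivalently
\begin{equation}\label{eq:avg}
54(\bar S-m)\le90-38r+(288-11d)\frac t{d-1}\,.
\end{equation}
From~\eqref{eq:rep} and $r\ge3$ we get $6(R-r)\le R^2-r^2\le d-6$, that is, $0\le\frac t{d-1}\le\frac{d-6}{6d}$. If the last
term in~\eqref{eq:avg} is positive, it is therefore at most $59-\frac16(11d+1728/d)$, which is less than $14$ by the AM--GM
inequality. As $90-38r\le-24$, we conclude that $\bar S<m$. This proves~\eqref{eq:bounds}.

Finally, let $d=3$, so that $D(\frac{15}7)=0.28$. Assume $r\ge\frac{15}7$ and~\eqref{eq:rep}, and take
$a_+=(1,0,1)$, $a_-=(0,1,1)$. We need half of the left side of~\eqref{eq:hell} to be less than $r+2$. In a sector $k\ne0$
the operators $\rho_{\pm\pm}$ are projections onto unit vectors whose inner product has real part $1-\frac32t_k$. These
sectors contribute at most $\sum_{k\ne0}\big(1-(1-\frac32t_k)^2\big)\le3t=2(R-r)$ to that half.

In sector $0$ replace each $e_{xx}$ by $(e_{xx}\oplus\bar e_{xx})/\sqrt2$. The contribution of the sector does not
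decrease, since pinching onto the two summands restores it and $\tr\sqrt A\sqrt B$ does not decrease under
channels~\cite{petz}. After normalization the three new vectors have pairwise inner products $s=R/(r+3)$. Put
$c=\sqrt{1-s^2}$ and write the two operators as $(r+3)M_\pm$. Each $M_\pm$ has rank two, so
$\sqrt{M_\pm}=(M_\pm+c\,\Pi_\pm)/\sqrt{2+2c}$, where $\Pi_\pm$ projects onto its range. From
$$\tr M_+M_-=1+3s^2\,,\qquad\tr M_\pm\Pi_\mp=1+\frac{2s^2}{1+s}\,,\qquad\tr\Pi_+\Pi_-=1+\frac{s^2}{(1+s)^2}$$
we obtain
$$\tr\sqrt{M_+}\sqrt{M_-}=1+\kappa s^2\,,\qquad\kappa\eqdef\frac1{2(1+c)}+\frac{1+2c}{(1+s)(1+c)}\,.$$
Sector $0$ thus contributes at most $(r+3)(1-\kappa s^2)$. With $L=\sqrt{r+3}$, it remains to check that
$\kappa R^2/L^2>1+2(R-r)$. Our assumptions give $R\le L$, $L>2$ and $L-r<0.13$. They also give $s\le\sqrt7/6<0.441$ and
$c>0.897$, whence $\kappa>1.27$. Since $R^2/L^2\ge1-(L-R)$, we have
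$$\kappa R^2/L^2>1.27-2(L-R)>1+2(L-r)-2(L-R)=1+2(R-r)\,,$$
as required.
\end{proof}

\smallskip
For $d=3$, $16$ and $64$, Theorem~\ref{thm:bb84} raises the tolerable error rate from $27.4\%$, $42.2\%$ and $46.5\%$ to
$28\%$, $44.1\%$ and $48.4\%$, while $D(r_1)$ equals $29.3\%$, $45.9\%$ and $49.0\%$. We have not determined $D_d^*$
exactly. Theorem~\ref{thm:main} is exact for $\sigma_r$, but $\sigma_r$ need not be the worst attack once protocols other
than repetition are allowed.

The expansion~\eqref{eq:sqrt} also decides a second case in which~\cite{ms} left the optimality of repetition open. Suppose
that $p(x,x)=1$ and $p(x,y)=\epsilon>0$ for $x\ne y$, and abbreviate $e_x=e_{xx}$. The repetition code works when
$|\langle e_x,e_y\rangle|^2>\epsilon$ for some $x\ne y$. A phase, which this condition ignores, lets the parties go beyond
it.

\begin{theorem}\label{thm:phase}
Let $|\langle e_0,e_1\rangle|^2=|\langle e_1,e_2\rangle|^2=\epsilon$, and assume that the Bargmann invariant
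$B\eqdef\langle e_0,e_1\rangle\langle e_1,e_2\rangle\langle e_2,e_0\rangle$ does not lie in $[0,\infty)$. Then $K>0$ in a
neighborhood of $\rho$.
\end{theorem}
\begin{proof}
Since the argument of $B$ is non-zero, there is an $n\ge1$ with $\mathrm{Re}\,B^n\le0$. Put $g_x=e_x^{\otimes n}$ and
$z=g_2-\langle g_0,g_2\rangle g_0$. Then $\|z\|\le1$ and
$$|\langle g_1,z\rangle|^2=\epsilon^n-2\,\mathrm{Re}\,B^n+\epsilon^n|\langle g_0,g_2\rangle|^2>\epsilon^n\,.$$
We apply Lemma~\ref{lem:filter} to $\rho^{\otimes n}$, with filters supported on constant strings:
$a_+=b_+=1_{\{0^n\}}+\tau1_{\{2^n\}}$ and $a_-=b_-=1_{\{1^n\}}$. Here $P_{+-}=P_{-+}=(1+\tau)\epsilon^n$,
$\rho_{--}=g_1g_1^*$ and $\rho_{++}\succeq g_0g_0^*+\tau^2g_2g_2^*$. By operator monotonicity and~\eqref{eq:sqrt},
$$\tr\sqrt{\rho_{++}}\sqrt{\rho_{--}}\ge\epsilon^n+\tau\,\frac{|\langle g_1,z\rangle|^2}{\|z\|}+o(\tau)\,,$$
so~\eqref{eq:crit} holds for small $\tau$. Both sides of~\eqref{eq:crit} are continuous in $\rho$, and hence it holds for
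nearby states too.
\end{proof}

\smallskip
The case considered in~\cite{ms} is that of Bell-diagonal qutrits with $\lambda_{kl}$ constant over $k\ne0$ and all $l$,
and with arbitrary $\lambda_{0l}$. There $\langle e_x,e_{x+1}\rangle=\gamma$ does not depend on $x$, the repetition
threshold is $|\gamma|^2=\epsilon$, and $B=\gamma^3$. By~\cite[Theorem 3]{ms} the key rate vanishes at this threshold if
$\gamma^3\ge0$. Theorem~\ref{thm:phase} shows that it vanishes there only if $\gamma^3\ge0$.

\begin{thebibliography}{99}

\bibitem{cbkg}
N.~J. Cerf, M.~Bourennane, A.~Karlsson, and N.~Gisin, ``Security of quantum key distribution using $d$-level systems,''
\emph{Phys. Rev. Lett.}, vol.~88, 127902, 2002.

\bibitem{maurer}
U.~M. Maurer, ``Secret key agreement by public discussion from common information,'' \emph{IEEE Trans. Inf. Theory},
vol.~39, pp.~733--742, 1993.

\bibitem{chau}
H.~F. Chau, ``Practical scheme to share a secret key through a quantum channel with a 27.6\% bit error rate,''
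\emph{Phys. Rev. A}, vol.~66, 060302, 2002.

\bibitem{nra}
G.~M. Nikolopoulos, K.~S. Ranade, and G.~Alber, ``Error tolerance of two-basis quantum-key-distribution protocols using
qudits and two-way classical communication,'' \emph{Phys. Rev. A}, vol.~73, 032325, 2006.

\bibitem{ba}
J.~Bae and A.~Ac\'in, ``Key distillation from quantum channels using two-way communication protocols,''
\emph{Phys. Rev. A}, vol.~75, 012334, 2007.

\bibitem{sbe}
S.~Sun, D.~Bhatti, and D.~Elkouss, ``Existence of bound secrecy in quantum key distribution,'' arXiv:2611.37185, 2026.

\bibitem{ms}
A.~Mishra and A.~Senthilkumar, ``Resolution of the BB84 bound-secrecy problem and exact limits of classical key
distillation,'' arXiv:2612.06566, 2026.

\bibitem{shi}
Z.~Shi, X.~Ling, Q.~Gu, Z.~Du, and X.~Ma, ``Tight error tolerance thresholds for quantum key distribution,''
arXiv:2612.15380, 2026.

\bibitem{ggk}
A.~Gohari, O.~G\"unl\"u, and G.~Kramer, ``Coding for positive rate in the source model key agreement problem,''
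\emph{IEEE Trans. Inf. Theory}, vol.~66, pp.~6303--6323, 2020.

\bibitem{slt}
M.~Stasiuk, N.~L\"utkenhaus, and E.~Y.-Z. Tan, ``Quantum Chernoff divergence in advantage distillation for quantum key
distribution and device-independent quantum key distribution,'' arXiv:2212.06975, 2022.

\bibitem{ns}
M.~Nussbaum and A.~Szko{\l}a, ``The Chernoff lower bound for symmetric quantum hypothesis testing,'' \emph{Ann. Statist.},
vol.~37, pp.~1040--1057, 2009.

\bibitem{krs}
R.~K\"onig, R.~Renner, and C.~Schaffner, ``The operational meaning of min- and max-entropy,'' \emph{IEEE Trans. Inf.
Theory}, vol.~55, pp.~4337--4347, 2009.

\bibitem{dw}
I.~Devetak and A.~Winter, ``Distillation of secret key and entanglement from quantum states,'' \emph{Proc. R. Soc. A},
vol.~461, pp.~207--235, 2005.

\bibitem{renner}
R.~Renner, ``Security of quantum key distribution,'' Ph.D. dissertation, ETH Z\"urich, 2005.

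\bibitem{petz}
D.~Petz, ``Quasi-entropies for finite quantum systems,'' \emph{Rep. Math. Phys.}, vol.~23, pp.~57--65, 1986.

\end{thebibliography}

\end{document}
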